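\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bz}{\mathbin{\Box_0}}
\newcommand{\bo}{\mathbin{\Box_1}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\duo}{\mathscr{D}}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tot}{\mathit{Tot}}
\newcommand{\CH}{\mathit{CH}}
\newcommand{\id}{\mathit{id}}
\newcommand{\ttM}{\mathsf{M}}

\title{Words, levels and duoidal Deligne's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Batanin and Markl that a
contractible $2$-operad acts on the Hochschild object of a multiplicative
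$1$-operad in a duoidal category.

In {\bf Part~1} we write the elements of Tamarkin's colored $2$-operad as
words and construct their action by a recursion on levels that involves no
choices. In {\bf Part~2} we condense this action and deduce the theorem,
together with its form for homotopy centers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In \cite{BM12} Batanin and Markl attached two objects to a monoid in a
monoidal category enriched over a duoidal category. One is its center, which
is a duoid. The other is its homotopy center, a generalized Hochschild
complex. They conjectured that the duoid structure lifts to an action of a
contractible $2$-operad on the homotopy center, and they proved this in
\cite{BM15} under a homotopical hypothesis on the base category. Their theorem
contains Tamarkin's theorem on dg-categories \cite{Tam} and implies the
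classical Deligne conjecture.

The {\bf goal} of this paper is a short proof of that theorem, stated below as
Corollary~\ref{deligne}. The hard step in \cite{BM15} is to make Tamarkin's
colored $2$-operad act on a multiplicative $1$-operad. Its elements are
represented there by trees. To evaluate a tree in a duoidal category one has
to arrange all its vertices in levels and fill the gaps with two different
units, and there are many ways to do so. Batanin and Markl therefore act first
by a category of levelled trees and then descend. The descent uses operadic
categories, their discrete fibrations, a Beck--Chevalley theorem, and a
description by elementary moves of the levelled trees with a given image.

We avoid the descent. When an element of Tamarkin's operad is written as a
word, its top level splits off in exactly one way, and this defines its value
by recursion. To see that values respect the operad composition, we first
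show that they respect a second, easier composition, which replaces the bars
of a word by other words. That needs only three identities, and these hold in
a duoidal category just as they do in sets.

This construction of the action is our contribution. The other ingredients
are known. The $2$-operad is Tamarkin's \cite{Tam}, in the string notation of
Batanin and Berger \cite{BB}, who also relate such strings to multiplicative
operads in symmetric monoidal categories. Condensation is due to Day and
Street \cite{DS}, McClure and Smith \cite{MS04}, and Batanin and Berger
\cite{BB}, and it was adapted to the duoidal setting in \cite{BM15}. Our
contraction, which puts a letter in front of a word, is the one familiar from
sequence operads \cite{MS03,BF}. Shoikhet \cite{Sh23,Sh25} has other proofs of
contractibility for chain complexes and spaces.

The homotopical hypothesis of \cite{BM15} enters our proof, as it does theirs,
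only through a reduction to cosimplicial degree zero taken from \cite{BB}.
This is statement~\eqref{R}. For a general base category we quote the
reduction and do not reprove it. For spaces, chain complexes and categories,
the three cases listed in \cite{BM15}, we verify it directly.

\section*{Plan of the paper}

{\bf Part~1} is algebraic. After some reminders we introduce words and their
two compositions in Section~\ref{sec:words}, and we construct the action in
Section~\ref{sec:action}. {\bf Part~2} passes to totalizations.
Section~\ref{sec:cond} produces a $2$-operad acting on the Hochschild object
and compares this action with the duoid structure of the center. The
{\bf proof} of the conjecture is completed in Section~\ref{sec:deligne}. No
result of \cite{BM15} is used.

\section*{Conventions}

We fix a complete and cocomplete closed symmetric monoidal category
$(V,\otimes,I)$ and a complete duoidal $V$-category $(\duo,\bz,\bo,e,v)$. By
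\cite[Theorem~2.16]{BM12} we may take both monoidal structures of $\duo$ to be
strict. The empty $\bz$-product is $e$ and the empty $\bo$-product is $v$.

We write $V^\Delta$ for the $V$-category of cosimplicial objects in $V$, and
$I$ also for the constant one. For $\delta\in V^\Delta$ and a cosimplicial
object $Y$ in $V$ or in $\duo$ we put $\Tot_\delta Y:=\int_n(Y^n)^{\delta^n}$.
A formula involving elements of hom-objects denotes the evident morphism of
$V$ built from $V$-functors and $V$-natural transformations.

\part{Words and their values}

\section*{Reminders}

The notions recalled here are those of \cite{BM12}. For every $q\ge0$, the
$q$-fold $\bo$-product is a lax monoidal $V$-functor with respect to $\bz$.
Its $h$-fold constraint, $h\ge 0$, is the {\em interchange}
\[
\zeta_{h,q}:\ (\Box_0)_{a=1}^h\,(\Box_1)_{b=1}^q\,X_{ab}\longrightarrow
(\Box_1)_{b=1}^q\,(\Box_0)_{a=1}^h\,X_{ab}.
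\]
For instance, $\zeta_{2,0}$ is $v\bz v\to v$, $\zeta_{0,2}$ is $e\to e\bo e$,
and $\zeta_{0,0}$ is $e\to v$. The axioms of a duoidal category say that
$\zeta_{1,q}$ and $\zeta_{h,1}$ are identities and that, for all indices
$\ge0$,
\begin{align}
\zeta_{h'+h,q}&=\zeta_{2,q}\circ(\zeta_{h',q}\bz\zeta_{h,q}),\label{Z1}\\
\zeta_{h,q_1+\cdots+q_r}&=
(\zeta_{h,q_1}\bo\cdots\bo\zeta_{h,q_r})\circ\zeta_{h,r}.\label{Z2}
\end{align}

A {\em $1$-operad} $\scA$ in $\duo$ has objects $\scA(n)$, $n\ge0$, a unit
$\eta:e\to\scA(1)$ and compositions
\[
\gamma:\big(\scA(p_1)\bo\cdots\bo\scA(p_n)\big)\bz\scA(n)
\longrightarrow\scA(p_1+\cdots+p_n),\qquad n\ge0 .
\]
For $n=0$ this is the left $v$-module structure of $\scA(0)$. The axioms are
\begin{gather}
\gamma\circ(\id\bz\gamma)=
\gamma\circ\big(((\gamma\bo\cdots\bo\gamma)\circ\zeta_{2,n})\bz\id\big),
\label{opass}\\
\gamma\circ(\id\bz\eta)=\id,\qquad
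\gamma\circ\big(((\eta\bo\cdots\bo\eta)\circ\zeta_{0,n})\bz\id\big)=\id.
\label{opunit}
\end{gather}
The $1$-operad $\scA$ is {\em multiplicative} if it is equipped with an operad
morphism $\alpha_n:v\to\scA(n)$, $n\ge 0$, from the $1$-operad with components
$v$, composition $\zeta_{2,0}$ and unit $\zeta_{0,0}$.

A {\em $2$-tree} $T$ of {\em height} $t\ge0$ is a list $(L_1,\dots,L_t)$ of
finite, possibly empty, linearly ordered sets, its {\em levels}. We call $L_1$
the lowest level and $L_t$ the top one. The elements of the levels are the
{\em leaves}. They are numbered $1,\dots,k$ lexicographically, starting from
the lowest level, and isomorphic trees are identified. The tree with one level
and one leaf is $U$.

A {\em morphism} $\sigma:T\to S$ consists of an order-preserving map between
the lists of levels and, for each level $L$ of $T$, an order-preserving map
from $L$ to the level assigned to it. Its {\em fiber} $T_i$ over a leaf $i$ of
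$S$ is the list of the sets $L\cap\sigma^{-1}(i)$, where $L$ runs through the
levels of $T$ lying over the level of $i$.

A {\em $2$-operad} $\calO$ in $V$ \cite{Bat} consists of objects $\calO(T)$, a
unit $I\to\calO(U)$, and associative and unital multiplications
$\calO(S)\otimes\bigotimes_i\calO(T_i)\to\calO(T)$, one for each
$\sigma:T\to S$. For objects $X_i\in\duo$ indexed by the leaves of $T$, put
\[
\Box_T(X):=\big((\Box_1)_{i\in L_t}X_i\big)\bz\cdots\bz
\big((\Box_1)_{i\in L_1}X_i\big).
\]
A morphism $\sigma:T\to S$ gives a map
$\zeta_\sigma:\Box_T(X)\to\Box_S\big(\Box_{T_1}(X),\dots,\Box_{T_k}(X)\big)$.
It is the $\bz$-product of one interchange $\zeta_{h,q}$ for each level of
$S$, where $q$ is the size of that level and $h$ is the number of levels of
$T$ over it. The objects $\duo(\Box_T(C,\dots,C),C)$, with multiplication
\[
(g;f_1,\dots,f_k)\longmapsto g\circ\Box_S(f_1,\dots,f_k)\circ\zeta_\sigma,
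\]
form the endomorphism $2$-operad of $C\in\duo$. An {\em action} of $\calO$ on
$C$ is a morphism from $\calO$ to this $2$-operad. The $2$-operad with all
components $I$ is denoted by $\one$. Its algebras are the duoids
\cite[Example~11.15]{BM12}.

\section{The $2$-operad of words}\label{sec:words}

In this section we describe Tamarkin's operad and prove the two combinatorial
facts about it that we need.

\begin{definition}\label{word}
A {\em word} on a $2$-tree $T$ is a finite string of leaves of $T$, called
{\em letters}, and bars $|$, in which every leaf occurs and
\begin{itemize}
\item[(a)] if $i<j$ lie in the same level, then every $i$ precedes every $j$;
\item[(b)] if $i$ lies in a lower level than $j$, then no $i$ stands between
two $j$'s.
\end{itemize}
The tree is part of the data, and its height is the {\em height} of the word.
We denote by $W_T(n_1,\dots,n_k;n)$ the set of words on $T$ with $n_i+1$
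occurrences of $i$ and with $n$ bars.
\end{definition}

Let $\sigma:T\to S$ be a morphism, let $w\in W_S(n_1,\dots,n_k;n)$, and let
$y_i$ be a word on $T_i$ with $n_i$ bars. These bars cut $y_i$ into $n_i+1$
possibly empty segments. The {\em substitution} $w[y]=w[y_1,\dots,y_k]$ is
obtained from $w$ by replacing the $r$th occurrence of $i$ with the $r$th
segment of $y_i$, for all $i$ and $r$.

The result is a word on $T$. For two leaves in one fiber $T_i$, conditions (a)
and (b) are inherited from $y_i$. For leaves $i,j$ in different fibers, (a) is
inherited from $w$. So is (b): if $i$ is lower than $j$, then $\sigma(i)$ is
lower than $\sigma(j)$ or in the same level, and in both cases no $\sigma(i)$
stands between two $\sigma(j)$'s in $w$. Substitution is visibly associative,
and its units are the words $c_n:=1|1|\cdots|1\in W_U(n;n)$.

\begin{example}\label{oneletter}
Send each occurrence of the letter in a word on $U$ to the number of bars
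before it. This identifies $W_U(m;n)$ with $\Delta([m],[n])$, and substitution
with composition. Substitution along $\id_T$ and along $T\to U$ then makes
$W_T$ a functor $(\Delta^{\it op})^k\times\Delta\to{\tt Set}$. In the $i$th
variable, a face deletes an occurrence of $i$ and a degeneracy doubles one.
\end{example}

Words have a second composition. Let $T_1,\dots,T_n$ be trees of a common
height $h$. Place them side by side, concatenating their levels, and put the
result on top of a tree $S$. Call the new tree $S(T_1,\dots,T_n)$. The number
$h$ is specified even if $n=0$, in which case $h$ empty levels are added to
$S$.

Now let $w$ be a word on $S$ with $n$ bars, and let $u_s$ be a word on $T_s$.
The {\em graft} $w(u)=w(u_1,\dots,u_n)$ is obtained by replacing the $s$th bar
of $w$ with $u_s$, for all $s$. It is a word on $S(T_1,\dots,T_n)$, since the
$u_s$ appear in order and are not interrupted. Grafting is associative:
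\[
w(u_1,\dots,u_n)(z)=w\big(u_1(z^1),\dots,u_n(z^n)\big).
\]
Here and below, superscripts denote the consecutive groups into which a list
is divided.

Let $b^h_n$ be the string of $n$ bars on the leafless tree of height $h$. An
{\em atom} is a word of height one which is either the bar $b^1_1$ or a
{\em block} $c_p(b^0_{a_1},\dots,b^0_{a_p})$. Thus a block is a word on $U$
that begins and ends with its letter.

\begin{lemma}\label{normal}
Every word $w$ of height $t\ge1$ has a unique expression
$w=w'(\varphi_1,\dots,\varphi_r)$, its {\em normal form}, in which $w'$ has
height $t-1$ and the $\varphi_s$ are atoms.
\end{lemma}

\begin{proof}
Let $j$ be a leaf of the top level. By (a) and (b), the substring from the
first $j$ to the last $j$ contains no other letter, so it is a block. These
blocks appear in the order of their letters. Replacing each of them with a bar
gives $w'$. The atoms are these blocks and the bars of $w$ outside them, and
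no other choice is possible.
\end{proof}

\begin{lemma}\label{contraction}
Let $T$ have $k\ge1$ leaves, and let $T^-$ be $T$ without the leaf $1$.
Erasing the letter $1$ is a weak equivalence
\[
W_T(\bullet,n_2,\dots,n_k;n)\longrightarrow W_{T^-}(n_2,\dots,n_k;n)
\]
from a simplicial set to a discrete one. It is natural in $n_2,\dots,n_k$ and
$n$.
\end{lemma}

\begin{proof}
The leaf $1$ is first in its level, and no leaf lies in a lower level. Writing
an additional $1$ at the front of a word on $T$ or on $T^-$ therefore
preserves (a) and (b). By Example~\ref{oneletter}, this is an extra degeneracy
of the displayed augmented simplicial set. Naturality is clear.
\end{proof}

\section{Action of the $2$-operad of words}\label{sec:action}

Fix a multiplicative $1$-operad $\scA$ in $\duo$. This section is devoted to
the following statement.

\begin{theorem}\label{action}
One can assign to each $w\in W_T(n_1,\dots,n_k;n)$ a morphism
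\[
\val w:\Box_T\big(\scA(n_1),\dots,\scA(n_k)\big)\longrightarrow\scA(n)
\]
so that $\val{c_n}=\id$ and, for every substitution along a morphism
$\sigma:T\to S$,
\begin{equation}\label{subst}
\val{\,w[y]\,}=\val w\circ\Box_S\big(\val{y_1},\dots,\val{y_k}\big)
\circ\zeta_\sigma .
\end{equation}
\end{theorem}

We start by imitating grafting in $\scA$. An {\em operation} of arity $n$ on
$T$ is a morphism $\Box_T(X)\to\scA(n)$. The tree $T$ and the family $X$ are
part of the data. Let $g$ be an operation of arity $n$ on $S$, and let
$f_1,\dots,f_n$ be operations on trees $T_1,\dots,T_n$ of a common height $h$.
We define an operation on $S(T_1,\dots,T_n)$ by
\begin{equation}\label{graftdef}
g(f_1,\dots,f_n):=
\gamma\circ\big(((f_1\bo\cdots\bo f_n)\circ\zeta_{h,n})\bz g\big).
\end{equation}
There are two basic kinds of operations. One is $x_n:=\id_{\scA(n)}$, on $U$.
The other, on the leafless tree of height $h$, is
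\[
\mu^h_n:=\alpha_n\circ\zeta_{h,0}:\ v\bz\cdots\bz v\longrightarrow\scA(n).
\]

\begin{lemma}\label{rules}
Operations satisfy
\begin{gather}
g(f_1,\dots,f_n)(l)=g\big(f_1(l^1),\dots,f_n(l^n)\big),\tag{A}\label{A}\\
\mu^0_1(f)=f=f(\mu^0_1,\dots,\mu^0_1),\tag{U}\label{U}\\
\mu^h_n(\mu^{h'}_{p_1},\dots,\mu^{h'}_{p_n})=\mu^{h+h'}_{p_1+\cdots+p_n}.
\tag{M}\label{M}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{A}, let the $f_s$ have height $h$ and arities $p_s$ with sum $p$,
and let the members of the list $l$ have height $h'$. Expand both sides, apply
\eqref{opass} on the left, and use the naturality of $\zeta$. The two sides
become one and the same morphism, precomposed on the factors above $g$ with
\[
\zeta_{2,n}\circ(\zeta_{h',p}\bz\zeta_{h,n})
\quad\text{and}\quad
\big((\Box_1)_s(\zeta_{h',p_s}\bz\id)\big)\circ\zeta_{h'+h,n}
\]
respectively. By \eqref{Z1} and naturality, the second map is
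\[
\zeta_{2,n}\circ
\big((((\Box_1)_s\zeta_{h',p_s})\circ\zeta_{h',n})\bz\zeta_{h,n}\big),
\]
and by \eqref{Z2} this is the first.

Identity \eqref{U} is \eqref{opunit}, because $\mu^0_1=\eta$.

For \eqref{M}, equation \eqref{Z2} gives
$(\zeta_{h',0}\bo\cdots\bo\zeta_{h',0})\circ\zeta_{h',n}=\zeta_{h',0}$. Since
$\alpha$ is an operad morphism, the left side of \eqref{M} is therefore
$\alpha_{p_1+\cdots+p_n}\circ\zeta_{2,0}\circ(\zeta_{h',0}\bz\zeta_{h,0})$.
By \eqref{Z1} this is the right side.
\end{proof}

\begin{definition}
The {\em values} of words of height zero and of atoms are
\[
\val{b^0_n}:=\mu^0_n,\qquad \val{b^1_1}:=\mu^1_1,\qquad
\val{c_p(b^0_{a_1},\dots,b^0_{a_p})}:=x_p(\mu^0_{a_1},\dots,\mu^0_{a_p}).
\]
The value of a word with normal form $w'(\varphi_1,\dots,\varphi_r)$ is
defined by recursion on its height:
\[
\val{w'(\varphi_1,\dots,\varphi_r)}:=
\val{w'}\big(\val{\varphi_1},\dots,\val{\varphi_r}\big).
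\]
\end{definition}

The normal form of an atom $\varphi$ is $b^0_1(\varphi)$, so the two clauses
agree by \eqref{U}. Also $\val{c_n}=\id$ by \eqref{U}, and
$\val{b^h_n}=\mu^h_n$ by \eqref{M} and induction on $h$. We apply $\val{-}$ to
lists termwise.

\begin{example}
Let $T=(\{1\},\{2,3\})$. The word $w=1|2|213$ has the normal form
$w'(\,|\,,\ 2|2,\ 3)$ with $w'=1||1|$, and the atoms of $w'$ are $1||1$ and a
bar. For Hochschild cochains of an algebra, $\val w$ sends $f_1,f_2,f_3$ to
the cochain $(a,b)\mapsto f_1(a\cdot f_2(b))\cdot f_3$.
\end{example}

The main step is that values respect all grafts, and not only normal forms.

\begin{lemma}\label{graft}
For every graft, $\val{w(u)}=\val w(\val u)$.
\end{lemma}

\begin{proof}
We use induction on the common height $h$ of the words $u_s$.

\smallskip\noindent
{\em Height $h=0$.} Here we use induction on the height of $w$. If it is zero,
the claim is \eqref{M}. Otherwise let $w'(\varphi_1,\dots,\varphi_r)$ be the
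normal form of $w$, so that
$w(u)=w'(\varphi_1(u^1),\dots,\varphi_r(u^r))$. For each $s$ there are a word
$z_s$ of height zero and a list of atoms $\psi^s$ such that
\begin{equation}\label{swap}
\varphi_s(u^s)=z_s(\psi^s)\quad\text{and}\quad
\val{\varphi_s}(\val{u^s})=\val{z_s}(\val{\psi^s}).
\end{equation}
Indeed, if $\varphi_s$ is a block, then so is $\varphi_s(u^s)$. We take this
block for $\psi^s$ and put $z_s=b^0_1$; the second equation follows from
\eqref{A}, \eqref{M} and \eqref{U}. If $\varphi_s$ is a bar and $u^s=b^0_a$,
we put $z_s=b^0_a$ and let $\psi^s$ consist of $a$ bars; both sides of the
second equation are then $\mu^1_a$ by \eqref{M}.

It follows that $w'(z)(\psi^1,\dots,\psi^r)$ is the normal form of $w(u)$. The
induction hypothesis for $w'$, together with \eqref{A} and \eqref{swap}, gives
\[
\val{w(u)}=\val{w'(z)}(\val\psi)=\val{w'}(\val z)(\val\psi)
=\val{w'}(\val\varphi)(\val u)=\val w(\val u).
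\]

\smallskip\noindent
{\em Height $h\ge1$.} Let $u'_s(\varphi^s)$ be the normal form of $u_s$. Then
$w(u')(\varphi^1,\dots,\varphi^n)$ is the normal form of $w(u)$. By the case
$h-1$ and \eqref{A},
\[
\val{w(u)}=\val{w(u')}(\val\varphi)=\val w(\val{u'})(\val\varphi)
=\val w(\val u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{action}]
It remains to prove \eqref{subst}, and we use induction on the height of $S$.
If this is zero, then $T=S$ and there is nothing to prove.

Otherwise let $j_1<\dots<j_q$ be the top level of $S$, and let $h$ be the
number of levels of $T$ over it. Removing these levels from $S$ and $T$ leaves
a morphism $\sigma':T'\to S'$, and
$\zeta_\sigma=\zeta_{h,q}\bz\zeta_{\sigma'}$. If
$w'(\varphi_1,\dots,\varphi_r)$ is the normal form of $w$, then
\[
w[y]=w'[y]\big(\varphi_1[y],\dots,\varphi_r[y]\big).
\]
Here $\varphi_s[y]=b^h_1$ if $\varphi_s$ is a bar, and $\varphi_s[y]=y_j(u)$
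if $\varphi_s$ is the block $c_p(u)$ with letter $j$.

Put $\lambda_s:=\zeta_{h,0}$ in the first case and $\lambda_s:=\val{y_j}$ in
the second. Then $\val{\varphi_s[y]}=\val{\varphi_s}\circ\lambda_s$. For a bar
this is the definition of $\mu^h_1$. For a block, Lemma~\ref{graft} and
\eqref{graftdef} give
$\val{y_j(u)}=\val{y_j}(\val u)=x_p(\val u)\circ\val{y_j}$.

Apply Lemma~\ref{graft} to $w[y]$ and the induction hypothesis to $w'[y]$.
Since $\val w=\gamma\circ(((\Box_1)_s\val{\varphi_s})\bz\val{w'})$, we obtain
\[
\val{\,w[y]\,}=\val w\circ
\Big(\big((\lambda_1\bo\cdots\bo\lambda_r)\circ\zeta_{h,r}\big)\bz
\big(\Box_{S'}(\val y)\circ\zeta_{\sigma'}\big)\Big).
\]
Finally, \eqref{Z2} with $q_s=0$ for a bar and $q_s=1$ for a block gives
\[
(\lambda_1\bo\cdots\bo\lambda_r)\circ\zeta_{h,r}
=(\val{y_{j_1}}\bo\cdots\bo\val{y_{j_q}})\circ\zeta_{h,q}.
\]
The last two displays together are \eqref{subst}.
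\end{proof}

By Example~\ref{oneletter} and Theorem~\ref{action}, the words on $U$ make
$[n]\mapsto\scA(n)$ a cosimplicial object $\scA^\bullet$. Its outer cofaces
are $\mu^0_2(\mu^1_1,x_n)$ and $\mu^0_2(x_n,\mu^1_1)$. Its inner cofaces and
its codegeneracies are $x_n(\mu^0_1,\dots,\mu^0_a,\dots,\mu^0_1)$ with $a=2$
and $a=0$ respectively. This is the usual cosimplicial structure
\cite[Proposition~5.2]{BM12}.

\part{Contractible actions on Hochschild objects}

\section{Condensation of words}\label{sec:cond}

The {\em Hochschild $\delta$-object} of $\scA$ is
$\CH_\delta(\scA):=\Tot_\delta\scA^\bullet$, for any $\delta\in V^\Delta$. We
now turn Theorem~\ref{action} into an action on this object.

For $Y_1,\dots,Y_k\in V^\Delta$ form the convolution
\[
\xi_T(Y_1,\dots,Y_k)^n:=\int^{n_1,\dots,n_k}
W_T(n_1,\dots,n_k;n)\cdot Y_1^{n_1}\otimes\cdots\otimes Y_k^{n_k},
\]
where the dot denotes a copower. We write $\xi_T(Y)$ when all $Y_i$ equal $Y$.
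Each $\xi_T$ is a $V$-functor, and $\xi_U$ is the identity by the Yoneda
lemma. Substitution of words and the symmetry of $V$ induce $V$-natural maps
\[
\nu_\sigma:\xi_S(\xi_{T_1},\dots,\xi_{T_k})\longrightarrow\xi_T .
\]
They are well defined, associative and unital because substitution is
associative and unital. Hence the objects
\[
\calO_\delta(T):=V^\Delta\big(\delta,\xi_T(\delta)\big)
=\Tot_\delta\,\xi_T(\delta)
\]
form a $2$-operad, with unit $\id_\delta$ and multiplication
\[
(g;f_1,\dots,f_k)\longmapsto \nu_\sigma\circ\xi_S(f_1,\dots,f_k)\circ g .
\]

\begin{proposition}\label{cond}
The $2$-operad $\calO_\delta$ acts on $C:=\CH_\delta(\scA)$.
\end{proposition}

\begin{proof}
For $X\in\duo$ put $A_X:=\duo(X,\scA^\bullet)\in V^\Delta$. There is a
universal map $\tau:\delta\to A_C$, in the sense that $f\mapsto f^*\tau$ is an
isomorphism $\duo(X,C)\cong V^\Delta(\delta,A_X)$.

The formula $(w;a_1,\dots,a_k)\mapsto\val w\circ\Box_T(a_1,\dots,a_k)$ defines
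maps
\[
\kappa_T:\xi_T(A_{X_1},\dots,A_{X_k})\longrightarrow A_{\Box_T(X)},
\]
which are $V$-natural in the $X_i$. Indeed, \eqref{subst} for $\id_T$ shows
that the formula descends to the coend, and \eqref{subst} for $T\to U$ shows
that it is cosimplicial. The map $\kappa_U$ is the identity. For a general
$\sigma$, equation \eqref{subst} and the $V$-naturality of $\zeta_\sigma$ give
\[
\kappa_T\circ\nu_\sigma=
\zeta_\sigma^*\circ\kappa_S\circ\xi_S(\kappa_{T_1},\dots,\kappa_{T_k}).
\]

Define $\rho:\calO_\delta(T)\to\duo(\Box_T(C),C)$ by
\begin{equation}\label{rho}
\rho(g)^*\tau=\kappa_T\circ\xi_T(\tau)\circ g .
\end{equation}
It preserves the unit. If $g'$ is the product of $(g;f_1,\dots,f_k)$ along
$\sigma$, then
\begin{align*}
\rho(g')^*\tau
&=\zeta_\sigma^*\circ\kappa_S\circ
 \xi_S\big(\kappa_{T_i}\circ\xi_{T_i}(\tau)\circ f_i\big)_i\circ g
 =\zeta_\sigma^*\circ\kappa_S\circ\xi_S\big(\rho(f_i)^*\tau\big)_i\circ g\\
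&=\zeta_\sigma^*\circ\Box_S\big(\rho(f_i)\big)_i^*\circ
 \kappa_S\circ\xi_S(\tau)\circ g
 =\big(\rho(g)\circ\Box_S(\rho(f_i))_i\circ\zeta_\sigma\big)^*\tau .
\end{align*}
So $\rho$ is a morphism of $2$-operads.
\end{proof}

Consider the case $\delta=I$. By Lemma~\ref{contraction} and induction on $k$,
the colimit of $W_T(\bullet,\dots,\bullet;n)$ is a point. Thus $\xi_T(I)=I$
and $\calO_I=\one$, and Proposition~\ref{cond} makes $Z:=\CH_I(\scA)$ a duoid.

The object $Z$ is the equalizer of the two cofaces $d^0,d^1:\scA(0)\to\scA(1)$.
By \eqref{rho}, its operation $\rho_T:\Box_T(Z)\to Z$ is the restriction of
the value of the word $12\cdots k$. So its $\bo$-product is the restriction of
$\mu^0_2(x_0,x_0)$, its $\bz$-product is that of $\gamma\circ(\id\bz d^1)$,
and its units are $\mu^1_0:v\to\scA(0)$ and $\mu^0_0:e\to\scA(0)$. This is the
canonical duoid structure of \cite[Theorem~5.6]{BM12}.

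Next suppose only that $\delta^0=I$. The operators $[n]\to[0]$ define a map
$\pi:\delta\to I$, which induces $\iota:Z\to\CH_\delta(\scA)$. Since $[0]$ is
terminal in $\Delta$, we have $V^\Delta(\delta,I)=V(\delta^0,I)=I$.
Composition with $\xi_T(\pi):\xi_T(\delta)\to I$ therefore defines
$\epsilon:\calO_\delta(T)\to I$, characterized by
$\xi_T(\pi)\circ g=\epsilon(g)\,\pi$.

\begin{proposition}\label{lift}
The maps $\epsilon$ form a morphism of $2$-operads $\calO_\delta\to\one$. If
$\calO_\delta$ acts on the duoid $Z$ through $\epsilon$, then
$\iota:Z\to\CH_\delta(\scA)$ is a morphism of $\calO_\delta$-algebras.
\end{proposition}

\begin{proof}
Clearly $\epsilon$ preserves the unit. The map $\nu_\sigma$ is natural, and on
the constant object $I$ it is the identity. For $g'$ as in the previous proof
we thus have
\[
\xi_T(\pi)\circ g'=\xi_S\big(\epsilon(f_i)\,\pi\big)_i\circ g
=\epsilon(g)\,\epsilon(f_1)\cdots\epsilon(f_k)\,\pi ,
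\]
which is the first claim. Let $\tau_I:I\to A_Z$ be the universal map, so that
$\iota^*\tau=\tau_I\circ\pi$. By \eqref{rho} and the naturality of $\kappa_T$,
\[
\big(\rho(g)\circ\Box_T(\iota)\big)^*\tau
=\kappa_T\circ\xi_T(\tau_I)\circ\xi_T(\pi)\circ g
=\epsilon(g)\,\rho_T^*\tau_I\circ\pi
=\epsilon(g)\,(\iota\circ\rho_T)^*\tau .
\]
This is the second claim.
\end{proof}

\section{Contractibility and the conjecture}\label{sec:deligne}

From now on $V$ is a monoidal model category and $\delta$ is a standard system
of simplices \cite[Definition~A.6]{BeMo}. We use only that $\delta$ is Reedy
cofibrant, that $\delta^0=I$, and that all operators $\delta^m\to\delta^n$ are
weak equivalences. A $2$-operad is {\em contractible} if it has a morphism to
$\one$ whose components are weak equivalences.

\begin{lemma}\label{levelwise}
For all $T$ and $n$, the map $\xi_T(\pi):\xi_T(\delta)^n\to I$ is a weak
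equivalence.
\end{lemma}

\begin{proof}
We need three standard facts. Since $\delta$ is a cosimplicial resolution, the
coend with $\delta$ is a left Quillen functor from simplicial sets to $V$
\cite[\S16.5]{Hir}. Since $\delta$ is Reedy cofibrant, the coend with $\delta$
is also a left Quillen functor from simplicial objects in $V$, with the Reedy
structure, to $V$ \cite[\S10]{RV}. Lastly, left Quillen functors induce left
Quillen functors between categories of Reedy diagrams \cite[\S15.4]{Hir}.

View a $k$-fold simplicial set as a $(k-1)$-fold simplicial object in
simplicial sets, the first variable being the inner one. It is Reedy cofibrant
by the Eilenberg--Zilber lemma. Its coend with $\delta^{\otimes k}$ can be
computed one variable at a time, that is, by a composite of left Quillen
functors. So this coend takes weak equivalences in the first variable to weak
equivalences in $V$.

The coend of a point with $\delta$ is $\delta^0=I$. Lemma~\ref{contraction}
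therefore shows that $\pi$, applied in the first variable, is a weak
equivalence $\xi_T(\delta)^n\to\xi_{T^-}(\delta)^n$. After $k$ such steps we
reach a leafless tree, for which the convolution is $I$. The composite is
$\xi_T(\pi)$.
\end{proof}

The hypothesis made in \cite{BM15} is that the lattice path operad is
{\em strongly $\delta$-reductive} \cite[Definition~3.7]{BB}. The purpose of
that condition is to let one replace totalizations by their terms of degree
zero. We use it in the same form as \cite[\S8]{BM15}, which is taken from the
proof of \cite[Theorem~3.8]{BB}. Namely, under this hypothesis,
\begin{equation}\tag{R}\label{R}
\Tot_\delta\,\xi_T(\delta)\longrightarrow\xi_T(\delta)^0
\ \text{ is a weak equivalence for every $2$-tree $T$.}
\end{equation}
In the notation of \cite{BB}, our $\xi_T(\delta)$ is the object
$\xi_{(\mu,\sigma)}(\delta)$ for the complete graph which orders the leaves
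lexicographically and allows complexity $1$ within a level and $2$ between
levels. Nothing but \eqref{R} is used below, so \eqref{R} may equally be taken
as the hypothesis.

\begin{theorem}\label{contractible}
If the lattice path operad is strongly $\delta$-reductive, or more generally
if \eqref{R} holds, then $\epsilon:\calO_\delta\to\one$ is a componentwise
weak equivalence.
\end{theorem}

\begin{proof}
The map $\epsilon$ is the composite
$\Tot_\delta\,\xi_T(\delta)\to\xi_T(\delta)^0\to I$. The first arrow is a weak
equivalence by \eqref{R}, and the second by Lemma~\ref{levelwise}.
\end{proof}

Let $\ttM$ be a monoid in a monoidal $\duo$-category. Its endomorphism
$1$-operad $\mathcal{E}nd_\ttM$ is multiplicative
\cite[Proposition~4.9]{BM12}. By definition, the {\em $\delta$-center} of
$\ttM$ is $\CH_\delta(\ttM,\ttM):=\CH_\delta(\mathcal{E}nd_\ttM)$, its
{\em center} is $Z(\ttM):=\CH_I(\mathcal{E}nd_\ttM)$, and its
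{\em homotopy center} is the $\delta$-center of a fibrant replacement of
$\ttM$.

\begin{corollary}[Duoidal Deligne's conjecture]\label{deligne}
Under the hypothesis of Theorem~\ref{contractible}, the contractible
$2$-operad $\calO_\delta$ acts on $\CH_\delta(\scA)$ for every multiplicative
$1$-operad $\scA$ in $\duo$.

In particular, it acts on the $\delta$-center and on the homotopy center of
every monoid in a monoidal $\duo$-category. The action lifts the duoid
structure of the center: for every monoid $\ttM$, the canonical map
$Z(\ttM)\to\CH_\delta(\ttM,\ttM)$ is a morphism of $\calO_\delta$-algebras.
\end{corollary}

\begin{proof}
Combine Propositions~\ref{cond} and~\ref{lift} with
Theorem~\ref{contractible}. For the second part, take for $\scA$ the
endomorphism $1$-operad of the monoid or of its fibrant replacement.
\end{proof}

We finish by checking \eqref{R} in the three cases listed in \cite{BM15}. In
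these cases the corollary does not depend on the reduction quoted from
\cite{BB}.

\begin{proposition}
Condition \eqref{R} holds for
\begin{itemize}
\item[(i)] chain complexes over a commutative ring, with the projective model
structure and any standard system of simplices;
\item[(ii)] small categories, with equivalences as weak equivalences and with
$\delta^n$ the chaotic groupoid on $[n]$;
\item[(iii)] compactly generated spaces, with $\delta^n$ the topological
$n$-simplex.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The matching maps of a cosimplicial abelian group are surjective
\cite[Ch.~X, \S4]{BK}, so all objects of $V^\Delta$ are Reedy fibrant. Hence
the right Quillen functor $\Tot_\delta$ preserves levelwise weak equivalences.
By Lemma~\ref{levelwise}, both sides of \eqref{R} then map compatibly to $I$
by weak equivalences.

(ii) By Lemma~\ref{levelwise}, each $\xi_T(\delta)^n$ is a nonempty chaotic
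groupoid. So $\Tot_\delta\,\xi_T(\delta)$ is the chaotic groupoid on the set
of cosimplicial maps between the sets of objects of $\delta$ and of
$\xi_T(\delta)$. The objects of $\delta$ form the functor $\Delta([0],-)$, so
by the Yoneda lemma \eqref{R} is an isomorphism.

(iii) This is the argument of McClure and Smith \cite[Proposition~12.7]{MS04}.
We may assume that $T$ has $k\ge1$ leaves. A point of $\xi_T(\delta)^n$ is
uniquely represented by a word without adjacent equal letters, together with
positive weights on the occurrences of letters which sum to $1$ for each
letter. Erasing the bars gives a point of $\xi_T(\delta)^0$. The total weights
of the $n+1$ segments, divided by $k$, give a point of $\delta^n$.

The resulting map $\xi_T(\delta)^n\to\xi_T(\delta)^0\times\delta^n$ is
continuous and natural in $n$. It is bijective, because the second coordinate
says exactly where to reinsert the bars. Both spaces are finite cell
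complexes, so it is a homeomorphism. Thus \eqref{R} is the projection
$\xi_T(\delta)^0\times\Tot_\delta\,\delta\to\xi_T(\delta)^0$. The cosimplicial
operators are affine, so straight lines contract $\Tot_\delta\,\delta$ to the
identity of $\delta$.
\end{proof}

Batanin and Markl also ask whether the statement about homotopy centers
survives without the reductivity hypothesis, for instance for simplicial sets.
Theorem~\ref{action} and Propositions~\ref{cond} and~\ref{lift} do not use
that hypothesis, but we do not settle their question.

\end{document}
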